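\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}

\begin{document}

\title{Traces and free actions on handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
McCullough and Wanderley classified the orientation-preserving free
actions of a finite group on handlebodies by Nielsen classes of generating
vectors, and showed that for $p$ prime, $\PSL(2,3^p)$ has at most one class
of actions in each genus above the minimal one. We give simpler proofs of
both theorems. The first uses the loop theorem in place of the structure
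theory of virtually free groups. The second uses only the list of subgroups
of $\PSL(2,q)$ and a short calculation with traces. With two more lemmas,
the same method treats every odd prime power $q$ that is not prime.
Combined with results of Gilman and Evans, this proves Wiegold's conjecture
for all the simple groups $\PSL(2,q)$.
\end{abstract}

\maketitle

\section*{Introduction}

Free actions of a finite group $G$ on $3$-dimensional handlebodies are
governed by the generating vectors of $G$. In theorem~2.3 of~\cite{M-W},
D.~McCullough and M.~Wanderley identified the equivalence classes of
actions with the Nielsen equivalence classes of these vectors. Their most
difficult result, theorem~5.1 and its corollary~5.2, is that for $p$ prime
and $n>2$, the generating $n$-vectors of $\PSL(2,3^p)$ form a single class.
We will give simpler proofs of both theorems, with the larger gain in the
second.

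The proof in~\cite{M-W} for $\PSL(2,3^p)$ changes the entries of a
generating triple into involutions one at a time, going through the
possible subgroups at each stage. Longer vectors require a separate
argument. Besides the list of subgroups, that proof draws on Dunwoody's
theorem for solvable groups, Gilman's theorem for $A_5$, a lemma of Evans
on involutions, the Neumanns' enumeration of the generating pairs of $A_5$,
calculations in $S_4$, and the results of Brenner and Wiegold on spread. We
retain only the list of subgroups. The idea is to look for one entry whose
squared trace lies outside $\F_3$. Polynomial interpolation produces such
an entry, and it lies in so few maximal subgroups that it generates the
group together with another entry, or with a product of two others. The
argument is the same for every $n$.

The assertion that all generating $n$-vectors of a finite simple group are
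Nielsen equivalent for $n>2$ is the strong form of a conjecture of
J.~Wiegold (see~\cite{Garion,Lubotzky}). For $\PSL(2,q)$ it was proven by
R.~Gilman~\cite{Gilman} when $q$ is prime, and by M.~Evans~\cite{Evans}
when $q$ is even. The closest later work is that of
S.~Garion~\cite{Garion}, who adapted the method of Evans to all odd $q$,
but only for $n\geq 4$. Our method also gives $n=3$ for the remaining
odd~$q$, a case that we have not found in the literature.

Several of the ideas below have earlier sources. Evans and Garion hold one
entry fixed and use its fixed points on the projective line to avoid the
reducible and dihedral subgroups; lemma~\ref{lem:partner} is a short
version of that step. The plan of enlarging a subfield subgroup, used in
section~\ref{sec:general}, is also theirs, although they carry it out with
centralizers. The exchange of generators through a trivial entry goes back
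to Gilman and Evans. The reduction of traces to those of increasing
products is classical (see~\cite{Goldman}). On the topological side, our
arguments are standard ones, and we claim only economy. As noted
in~\cite{M-W}, the correspondence with Nielsen classes was already known to
J.~Kalliongis and A.~Miller.

Section~\ref{sec:results} contains the definitions and a summary. The two
theorems of~\cite{M-W} are proven in sections~\ref{sec:theory}
and~\ref{sec:3p}. Section~\ref{sec:general}, which is not needed for them,
gives the extension to other fields, and section~\ref{sec:questions} poses
two questions.

\section{Statement of results}\label{sec:results}

We work in the piecewise-linear or the smooth category. An \emph{action} is
a free, orientation-preserving action of a finite group $G$ on an
orientable $3$-dimensional handlebody of positive genus. Two actions are
\emph{equivalent} if there is an equivariant homeomorphism between them,
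and \emph{weakly equivalent} if this holds after one of them is composed
with an automorphism of~$G$.

A \emph{generating $n$-vector} is a tuple $T=(t_1,\ldots,t_n)$ whose
entries generate~$G$. A \emph{Nielsen move} interchanges two entries,
inverts an entry, or multiplies an entry on either side by another entry.
These moves generate \emph{Nielsen equivalence}, written $\sim$. Allowing
automorphisms of $G$ as well gives \emph{weak Nielsen equivalence}. We call
an element of $G$ \emph{primitive} for $T$ if it is an entry of some vector
equivalent to $T$, and we call $T$ \emph{redundant} if $1$ is primitive.
Observe that multiplying an entry on either side by any word in the other
entries does not change the class of $T$.

We will prove the following.
\begin{enumerate}
\setlength{\itemsep}{1ex}
\item Actions of $G$ in genus $1+|G|\,(n-1)$ are classified by the Nielsen
classes of generating $n$-vectors, and similarly for weak equivalence
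(theorem~\ref{thm:classification}).
\item For $p$ prime and $n>2$, the generating $n$-vectors of $\PSL(2,3^p)$
are all redundant and all equivalent (theorem~\ref{thm:3p}). So in each
genus above the minimal one, all actions are equivalent
(corollary~\ref{coro:3p}).
\item The same is true of $\PSL(2,q)$ for every $q\geq4$
(theorem~\ref{thm:general}). Here the cases of prime $q$ and even $q$ are
quoted from Gilman and Evans.
\end{enumerate}

\section{Actions and generating vectors}\label{sec:theory}

In this section we prove theorem~2.3 of~\cite{M-W}. One must first know
that the quotient of an action is a handlebody. In~\cite{M-W} this is
deduced from the Karrass--Pietrowski--Solitar theorem on virtually free
groups and the classification of $3$-manifolds with free fundamental group.
It is enough to use the loop theorem~\cite[chapter~4]{Hempel}: if a loop in
the boundary of a $3$-manifold $W$ is essential in $\partial W$ and
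null-homotopic in $W$, then $W$ contains a properly imbedded disc whose
boundary is essential in~$\partial W$.

\begin{lemma}\label{lem:quotient}
Let $V\to W$ be a finite covering of compact connected orientable
$3$-manifolds with nonempty boundary. If $V$ is irreducible and $\pi_1(V)$
is free, in particular if $V$ is a handlebody, then $W$ is a handlebody.
\end{lemma}

\begin{proof}
Induct on the sum of the squares of the genera of the components of
$\partial W$. If $\partial V$ contains a sphere, then $V$ is a ball, and
since $\chi(V)=1$ the covering has one sheet. Otherwise the components of
$\partial V$ have nonfree fundamental groups, so some essential loop in
$\partial V$ is null-homotopic in $V$. The loop theorem, applied to the
projection of this loop, gives a disc $D\subset W$.

Cut $W$ along $D$, and $V$ along the discs that cover $D$. Each piece of
$V$ is irreducible, since a ball in the interior of $V$ whose boundary
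misses these discs is disjoint from them. Its fundamental group is a free
factor of $\pi_1(V)$, so is free. By induction, the one or two pieces of
$W$ are handlebodies, and $W$ is obtained from them by attaching a
$1$-handle.
\end{proof}

\begin{theorem}\label{thm:classification}
Let $G$ be a finite group, $n\geq1$, and $g=1+|G|\,(n-1)$. There is a
bijection between the equivalence classes of actions of $G$ in genus $g$
and the Nielsen classes of generating $n$-vectors of $G$. It induces a
bijection between the weak equivalence classes.
\end{theorem}

\begin{proof}
Fix a handlebody $W$ of genus $n$, and use its handles to identify
$\pi_1(W)$ with the free group $F_n$. Generating $n$-vectors are then
surjections $\phi\colon F_n\to G$. The Nielsen moves generate
$\Aut(F_n)$~\cite{Nielsen}, so the Nielsen classes are the orbits of
$\Aut(F_n)$. The moves are realized by interchanging, reversing, and
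sliding handles, so every automorphism is induced by a homeomorphism
of~$W$.

Each $\phi$ determines a connected $G$-covering $V_\phi\to W$. Lifting the
handles and the orientation shows that this is an action on a handlebody,
whose genus is $g$ since $\chi(V_\phi)=|G|\,\chi(W)$. By
lemma~\ref{lem:quotient} and the same formula, every action in genus $g$ is
equivalent to some $V_\phi$. An equivalence $V_\phi\to V_\psi$ amounts to a
homeomorphism $h$ of $W$ and an isomorphism of $G$-coverings from $V_\phi$
to the pullback $h^*V_\psi=V_{\psi h_\#}$. Such an isomorphism exists
exactly when $\phi$ and $\psi h_\#$ differ by conjugation in $G$, or
equivalently, since they are surjective, by an inner automorphism of $F_n$.
Thus $V_\phi$ and $V_\psi$ are equivalent exactly when $\phi$ and $\psi$
lie in one orbit of $\Aut(F_n)$. Finally, composing $\phi$ with
automorphisms of $G$ has the effect of composing the action with
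automorphisms of $G$, which gives the weak version.
\end{proof}

\section{Actions of $\PSL(2,3^p)$}\label{sec:3p}

The next theorem and its corollary comprise theorem~5.1 and corollary~5.2
of~\cite{M-W}.

\begin{theorem}\label{thm:3p}
For $p$ prime and $n>2$, every generating $n$-vector of $\PSL(2,3^p)$ is
redundant, and any two of them are Nielsen equivalent.
\end{theorem}

\noindent Since the minimal genus corresponds to $n=2$,
lemma~\ref{lem:quotient} and theorem~\ref{thm:classification} give:

\begin{corollary}\label{coro:3p}
For $p$ prime, any two actions of $\PSL(2,3^p)$ on a handlebody of genus
greater than $1+3^p(3^{2p}-1)/2$ are equivalent.
\end{corollary}

The lemmas are no harder in arbitrary odd characteristic. So let $q\geq9$
be a power of an odd prime $r$, let $\Fbar$ be an algebraic closure of
$\F_q$, and regard the simple group $G=\PSL(2,q)$ as a subgroup of
$\PGL(2,\Fbar)$, acting on the projective line over $\Fbar$. Let
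$T=(t_1,\ldots,t_n)$ be a generating vector of $G$.

For $g\in\PGL(2,\Fbar)$ represented by a matrix $A$, put
\[\tau(g)=\tr(A)^2/\det(A)=\zeta+2+\zeta^{-1}\ ,\]
where $\zeta$ is the ratio of the eigenvalues of $A$. Elements of orders
$1$, $2$, $3$, and $4$ have $\tau=4$, $0$, $1$, and $2$ respectively, and
only involutions have $\tau=0$. For a finite subfield $K$ of $\Fbar$, the
values of $\tau$ on $\PSL(2,K)$ are the squares in $K$, and these generate
the field $K$.

A subgroup has \emph{type $K$} if it is conjugate in $\PGL(2,\Fbar)$ to
$\PSL(2,K)$ or $\PGL(2,K)$. The values of $\tau$ on such a subgroup
generate $K$. So if it lies in $G$, then $K\subseteq\F_q$, and if moreover
$K=\F_q$, then its order shows that it equals~$G$.

We quote the classical list of subgroups~\cite{Dickson}. Part~(a) is
contained in theorems~B and~C of~\cite{Faber}, and for part~(b) see
also~\cite{Atlas}.

\begin{theorem}\label{thm:subgroups}
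{\rm(a)} A subgroup of $G$ fixes a point of the projective line over
$\Fbar$, or is dihedral, or is isomorphic to $A_4$, $S_4$, or $A_5$, or has
type $K$ for some~$K$.

{\rm(b)} In $\PSL(2,9)\cong A_6$, there are twelve maximal subgroups of
order divisible by $5$, each isomorphic to $A_5$.
\end{theorem}

Our first two lemmas produce a useful primitive element.

\begin{lemma}\label{lem:grid}
Let $K\subset\Fbar$ be a finite field, and let $f$ be a polynomial over
$\Fbar$ of degree at most $1$ in each of its $m$ variables. If
$f(e)^2\in K$ for all $e\in\{0,1,-1\}^m$, then the ratio of any two nonzero
coefficients of $f$ lies in~$K$.
\end{lemma}

\begin{proof}
Obtain $\tilde f$ from $f$ by raising each coefficient to the power $|K|$.
Then $\tilde f^2-f^2$ vanishes on $\{0,1,-1\}^m$ and has degree at most $2$
in each variable, so it is zero. Hence $\tilde f=\pm f$, and each ratio $c$
satisfies $c^{|K|}=c$.
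\end{proof}

\begin{lemma}\label{lem:trace}
If $K$ is a proper subfield of $\F_q$, then $\tau(w)\notin K$ for some $w$
that is primitive for $T$.
\end{lemma}

\begin{proof}
Choose $T$ within its class to contain as few involutions as possible. If
$t_1$, say, were an involution, then so would be $t_1h$ for every $h$ in
$H=\langle t_2,\ldots,t_n\rangle$. Conjugation by $t_1$ would invert every
element of $H$, making $H$ an abelian subgroup of index at most $2$ in $G$.
This is impossible, so no entry is an involution. We may therefore
represent $t_i$ by a matrix of trace~$2$, that is, by $I+X_i$ with
$\tr(X_i)=0$. By the Cayley--Hamilton theorem,
\begin{equation}
X_i^2=\delta_iI\ ,\qquad X_iX_j+X_jX_i=\tr(X_iX_j)\,I\ ,
\tag{$*$}
\end{equation}
where $\delta_i=-\det(X_i)$. In particular $I-X_i$ represents $t_i^{-1}$,
and $\det(I\pm X_i)=1-\delta_i$.

Suppose that $\tau(w)\in K$ for every primitive $w$. Since
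$\tau(t_i)=4/(1-\delta_i)$, each $\delta_i$ lies in $K$. Consider the
polynomial
\[f(e_1,\ldots,e_n)=\tr\big((I+e_1X_1)\cdots(I+e_nX_n)\big)\ .\]
For nonzero $e\in\{0,1,-1\}^n$, the matrix product has determinant in $K$
and represents the primitive element $t_1^{e_1}\cdots t_n^{e_n}$, so
$f(e)^2\in K$. Also, $f(0)=2$. By lemma~\ref{lem:grid}, all coefficients of
$f$ lie in $K$. These are the traces of the increasing products
$X_{i_1}\cdots X_{i_k}$, $i_1<\cdots<i_k$.

The relations $(*)$ now have coefficients in $K$, and they express any
product of the $X_i$ as a $K$-linear combination of increasing products. So
every product of the matrices $I\pm X_i$ has trace and determinant in $K$.
This gives $\tau(G)\subseteq K$, a contradiction.
\end{proof}

The third lemma supplies a second generator.

\begin{lemma}\label{lem:partner}
If $w$ is primitive for $T$ and has order at least $5$, then
$T\sim(w,y,\ldots)$, where $\langle w,y\rangle$ is isomorphic to $A_5$ or
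has type $K$ for some field $K$ containing $\tau(w)$.
\end{lemma}

\begin{proof}
We may assume that $t_1=w$. The fixed set $\Phi$ of $w$ consists of one or
two points. Call $y$ a \emph{partner} if it preserves no nonempty subset of
$\Phi$. In that case $\langle w,y\rangle$ fixes no point. It is not
dihedral, since $y$ would then normalize $\langle w\rangle$ and preserve
$\Phi$, and the order of $w$ excludes $A_4$ and~$S_4$. By
theorem~\ref{thm:subgroups}(a), it suffices to make some entry a partner
without changing~$t_1$.

Suppose that no entry is a partner. The stabilizer of a set of one or two
points is solvable, so $G$ preserves no such set. Hence some entry $u$ does
not preserve $\Phi$. As $u$ is not a partner, we can write $\Phi=\{a,b\}$
with $u(a)=a$ and $u(b)\notin\Phi$. Some other entry $v$ moves $a$, so it
either fixes $b$ or interchanges $a$ and $b$. Now $uv$ moves $a$, it sends
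$b$ to $u(b)$ or to $a$, and it sends one point of $\Phi$ to
$u(b)\notin\Phi$. So $uv$ is a partner, and we replace $u$ by~$uv$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:3p}]
Let $q=3^p$. We claim that if $w$ is primitive for $T$ and
$\tau(w)\notin\F_3$, then $T\sim(w,y,1,\ldots,1)$ for some $y$. It is
enough to reach $(w,y,\ldots)$ with $\langle w,y\rangle=G$. Note that $w$
has order at least $5$.

If $p$ is odd, then $5$ does not divide $|G|=3^p(9^p-1)/2$. So the subgroup
given by lemma~\ref{lem:partner} has type $K$, with
$\F_3\neq K\subseteq\F_q$. Since $p$ is prime, $K=\F_q$ and the subgroup
is $G$.

If $p=2$, then $w$ has order $5$. There are $36$ subgroups of order $5$ in
$A_6$, all conjugate, and six in each $A_5$. By
theorem~\ref{thm:subgroups}(b), $w$ lies in exactly $12\cdot6/36=2$ maximal
subgroups $M_1$ and $M_2$. Arrange that $t_1=w$, and choose entries
$u\notin M_1$ and $v\notin M_2$. One of $u$, $v$ lies outside
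$M_1\cup M_2$, or else they are distinct and $uv$ does. Taking this element
as $y$ proves the claim.

By lemma~\ref{lem:trace} and the claim, every $T$ is redundant. A trivial
entry can be replaced by any element of $G$, so every element is primitive
for every~$T$. We may therefore apply the claim to any two generating
$n$-vectors $T$ and $T'$ with the same $w$, obtaining
\[T\sim(w,y,1,\ldots)\sim(w,y,y',\ldots)\sim(w,1,y',\ldots)\sim T'\ ,\]
where the omitted entries equal $1$.
\end{proof}

\section{Actions of $\PSL(2,q)$}\label{sec:general}

Subfield subgroups and subgroups isomorphic to $A_5$ are among the
obstacles that McCullough and Wanderley name to extending their theorem. In
the present approach they are the only ones, and each is removed by one
lemma.

\begin{theorem}\label{thm:general}
For every prime power $q\geq4$ and every $n>2$, any two generating
$n$-vectors of $G=\PSL(2,q)$ are Nielsen equivalent. Consequently, any two
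actions of $G$ on a handlebody of genus greater than $1+|G|$ are
equivalent.
\end{theorem}

We keep the notation of section~\ref{sec:3p}. Note that if $g$ has order
$5$, then $\tau(g)$ is a root of $t^2-3t+1$. The first lemma rests on the
fact, familiar from Klein's work, that the icosahedral group has no
nonconstant invariant binary form of degree less than $12$. The averaging
argument is borrowed from the construction of spherical designs as orbits
of finite groups.

\begin{lemma}\label{lem:A5}
Suppose that $r\geq7$, that $H\subset G$ is isomorphic to $A_5$, and that
$x\in G-H$. Then $xH$ contains an element of order greater than $5$.
\end{lemma}

\begin{proof}
The stabilizer in $H$ of a point of the projective line has order prime to
$r$, so it imbeds in $\Fbar^{\times}$ and is cyclic. Thus every orbit of
$H$ has at least $12$ points. Let $\rho_j$ be the representation of $G$ on
binary forms of degree $2j$ over $\Fbar$. For $1\leq j\leq5$, no nonzero
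form is fixed by $H$, since its zeros would be a nonempty invariant set of
at most $10$ points. For these $j$ we therefore have
$\sum_{h\in H}\rho_j(h)=0$, and so $\sum_{h\in H}\tr\rho_j(gh)=0$ for all
$g\in G$.

Now $\tr\rho_j=\zeta^{-j}+\cdots+\zeta^{j}$ is a monic polynomial of degree
$j$ in $\tau$. Put
\[P(t)=t\,(t-1)(t-2)(t^2-3t+1)\ .\]
Then $P(\tau)$ is a constant plus a linear combination of
$\tr\rho_1,\ldots,\tr\rho_5$, so $\sum_{h\in H}P(\tau(gh))$ is independent
of $g$. Since $P(\tau)$ vanishes on elements of orders $2$, $3$, $4$, and
$5$, taking $g=1$ shows that the sum is $P(4)=120\neq0$. So some $xh$ has
none of these orders, and $xh\neq1$ because $x\notin H$.
\end{proof}

\begin{lemma}\label{lem:subfield}
Let $K\subset\Fbar$ be a finite field with $|K|>3$, and let
$x\in\PGL(2,\Fbar)-\PGL(2,K)$. Then for some $h\in\PSL(2,K)$, the order of
$xh$ exceeds $5$ and $\tau(xh)$ generates a field with more than $|K|$
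elements.
\end{lemma}

\begin{proof}
Represent $x$ by $X\in\SL(2,\Fbar)$. No nonzero multiple of $X$ has all its
entries in $K$. So lemma~\ref{lem:grid}, applied to the bilinear form with
matrix $X$, gives column vectors $u,v\in K^2$ for which $b=v^{\top}Xu$
satisfies $b^2\notin K$. In particular $u$, $v$, and $b$ are nonzero. Since
$\SL(2,K)$ is transitive on nonzero vectors, it contains an $A$ with
$v^{\top}A^{-1}u=0$. For $s\in K$, the matrix $A+s\,uv^{\top}$ has
determinant $1+s\,v^{\top}A^{-1}u=1$. It represents an element
$h_s\in\PSL(2,K)$ with
\[\tau(xh_s)=(a+bs)^2\ ,\qquad\text{where }a=\tr(XA)\ .\]

This value lies in $K$ for at most two $s$, since otherwise interpolation
would give $b^2\in K$. Write $|K|=r^d$. The subfields of $\Fbar$ of smaller
order contain at most $r+\cdots+r^{d-1}$ elements in all, and each is
attained at most twice, which accounts for at most $r^d-r$ values of $s$.
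There remain at least $r-2\geq1$ values of $s$ for which $\tau(xh_s)$ has
degree greater than $d$ over $\F_r$. For these, $xh_s$ has order at
least~$5$.

Suppose that one of them has order $5$. Then $d=1$, so $r>3$, and
$t^2-3t+1$ is irreducible over $\F_r$, so $r\neq5$. At most four values of
$s$ give a root of this polynomial, while $r-2\geq5$. So another value
gives order greater than~$5$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:general}]
For prime $q$ and for even $q$, the first assertion is due to
Gilman~\cite{Gilman} and Evans~\cite{Evans}; it is stated in this form in
proposition~1.1 of~\cite{Garion}. Theorem~\ref{thm:3p} covers $q=9$. So let
$q\geq25$ be odd and not prime.

Call $H$ a \emph{pair subgroup} if it is generated by the first two entries
of a vector equivalent to $T$. If $x$ is any later entry of that vector,
then every element of $xH$ is primitive. Since $\PGL(2,3)\cong S_4$,
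lemma~\ref{lem:partner} shows:
\begin{itemize}
\item[$(\dagger)$] for each primitive $w$ of order greater than $5$, there
is a pair subgroup $\langle w,y\rangle$ of type $K$, with $\tau(w)\in K$
and $|K|>3$.
\end{itemize}

We first show that some pair subgroup has type $K$ with $|K|>3$. If $r=3$
or $r=5$, the values of $\tau$ on elements of order at most $5$ lie in the
proper subfield $\F_q\cap\F_9$ or $\F_5$ respectively, so
lemma~\ref{lem:trace} and $(\dagger)$ apply. If $r\geq7$, then
lemma~\ref{lem:trace} for the subfield $\F_r$ gives a primitive element of
order at least $5$. Lemma~\ref{lem:partner} then gives a pair subgroup
which is either of the required kind or isomorphic to $A_5$. In the latter
case some entry lies outside it, and we use lemma~\ref{lem:A5}
and~$(\dagger)$.

Now choose a pair subgroup $H$ of type $K$ with $|K|$ as large as possible,
and suppose that $K\neq\F_q$. After conjugating $G$ in $\PGL(2,\Fbar)$, we
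have $\PSL(2,K)\subseteq H\subseteq\PGL(2,K)$. Since
$\tau(G)\not\subseteq K$, some later entry $x$ lies outside $\PGL(2,K)$.
Lemma~\ref{lem:subfield} and $(\dagger)$ then contradict the choice of $K$.
So $H=G$ and $T$ is redundant, and every element of $G$ is primitive.

Finally, fix $w\in G$ of order $(q-1)/2$. Elements of $\PGL(2,K)$ have
order at most $|K|+1$, and $(q-1)/2>\sqrt q+1>5$. So for this $w$ the field
in $(\dagger)$ is $\F_q$, and every $T$ is equivalent to some
$(w,y,1,\ldots,1)$. Any two such vectors are equivalent, as at the end of
the proof of theorem~\ref{thm:3p}. The assertion about actions follows from
section~\ref{sec:theory}.
\end{proof}

\section{Questions}\label{sec:questions}

Lemma~\ref{lem:trace} depends on a feature of $2\times2$ matrices: an
element of nonzero trace, its inverse, and the identity have
representatives on one affine line. This suggests a first step toward
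groups of higher rank.

\medskip\noindent\emph{Question 1:} Is there an analogue of
lemma~\ref{lem:trace} for $\PSL(m,q)$ with $m>2$? That is, does every
generating vector have a primitive element that lies in no subgroup defined
over a given proper subfield?\medskip

In section~\ref{sec:general}, entries are multiplied by words of
uncontrolled length. One may ask whether this is necessary.

\medskip\noindent\emph{Question 2:} Is there a bound, independent of $q$,
on the number of Nielsen moves needed to change a generating triple of
$\PSL(2,q)$ into one in which two of the entries generate?

\end{document}
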